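# LOCALLY OPTIMAL SPECTRAL VARIANCE ESTIMATORS IN MARKOV CHAIN MONTE CARLO

Claude

*Autonomous unpublished manuscript*

A Monte Carlo standard error requires an estimate of the variance in the Markov chain central limit theorem. We determine how accurately this variance can be estimated at each individual reversible, geometrically ergodic chain. The answer is governed by an explicit functional $D_n$ of the autocovariances, the total autocorrelation time of the modes that $n$ iterations can resolve. The local minimax relative mean-square error is of order $1/n$ if the autocovariance is a finite sum of exponentials, and is asymptotic to $8D_n/n$ otherwise. We construct one spectral variance estimator, free of tuning parameters, which is strongly consistent and attains this bound at every chain. We also show that such adaptation is impossible without reversibility.

**1. Introduction.** Let $X=\{X_1,X_2,\dots\}$ be a Harris ergodic Markov chain with kernel $P$ and invariant distribution $\pi$. In Markov chain Monte Carlo (MCMC), $E_\pi g$ is approximated by the average $\bar g_n$ of $g(X_1),\dots,g(X_n)$. Put $Y_t=g(X_t)-E_\pi g$ and $\gamma(s)=E_\pi[Y_tY_{t+s}]$. Under mild conditions,

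$$\sqrt n(\bar g_n-E_\pi g)\xrightarrow{d}\mathrm N(0,\sigma_g^2),\qquad \sigma_g^2=\sum_{s\in\mathbb Z}\gamma(s).$$

Standard errors, effective sample sizes and fixed-width stopping rules all depend on an estimate of $\sigma_g^2$.

Flegal and Jones [7] proved strong consistency of overlapping batch means and spectral variance (SV) estimators for geometrically ergodic chains. They also asked how the batch size should be chosen and which estimator should be preferred. For batch means they arrived at a batch size of order $n^{1/3}$, with mean-square error (MSE) of order $n^{-2/3}$, and they compared the methods by simulation. Behind both questions lies a more basic one. For the chain at hand, how well can $\sigma_g^2$ be estimated by any method, and can this accuracy be reached without knowing the chain?

Several partial answers are available. Flat-top lag windows reach an MSE of order $(\log n)/n$ when the autocovariances decay geometrically (Politis and Romano [17]). Sharp worst-case bounds are known for classes of analytic densities and spectral densities (Golubev and Levit [11], Efromovich [6]). For reversible chains there is additional structure, since

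$$\gamma(s)=\int\lambda^{|s|}\,\mu(d\lambda),\qquad \sigma_g^2=\int\tau\,d\mu,\qquad \tau(\lambda):=\frac{1+\lambda}{1-\lambda},$$

for a nonnegative *spectral measure* $\mu$. Geyer [8] used this structure to build conservative estimators. Berg and Song [1] and Song and Berg [21] used it to build strongly consistent least-squares estimators. Finally, Douc, Jacob, Lee and Vats [5] obtain the rate $n^{-1/2}$ by simulating additional coupled chains. None of these results identifies the accuracy attainable from the output of a given chain.

We settle this question for reversible, geometrically ergodic chains. The number $\tau(x)$ is the autocorrelation time of the mode $x^{|s|}$. Define

$$D_\mu(\epsilon):=\inf\Big\{\sum_{j=1}^m\tau(x_j):\ \int\prod_{j=1}^m\Big(\frac{\lambda-x_j}{1-x_j\lambda}\Big)^2\mu(d\lambda)\le\epsilon\,\gamma(0)\Big\},\tag{1}$$

where $m\ge0$ and $x_1,\dots,x_m\in(-1,1)$, repetitions being allowed. Put $D_n:=D_\mu(n^{-1/2})$. Thus $D_n$ is the least total autocorrelation time of a set of modes that accounts for $\mu$ up to sampling error.

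Our main result has two parts. No estimator has relative MSE below $\{8D_n-O(1)\}/n$ throughout a shrinking neighborhood of the given autocovariance sequence. One estimator, the same for all chains, has relative MSE at most $\{8D_n+O(\sqrt{1+D_n})\}/n$ throughout that neighborhood. Depending on the chain, $D_n$ may be bounded, of order $\log n$, or in between. For example, it has order $\sqrt{\log n}$ for the exponential of an AR(1) chain.

Several ideas are borrowed. Hardest one-dimensional subproblems come from Donoho and Liu [4], and benchmarks for individual functions under a shape constraint from Cai and Low [2]. Our selection rule is in the spirit of Lepski [14]. The least favorable direction is found by a penalized, noise-free version of the projection in [1]. Sums like the one in (1) occur as variances of fitted rational models in system identification (Ninness, Hjalmarsson and Gustafsson [16]). To our knowledge, the local bound and its adaptive attainment are new.

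Section 2 defines the estimator and bounds its error. Section 3 shows that the bound is optimal and evaluates it. Section 4 contains examples and a summary. The proofs are in the appendices.

**2. Spectral estimation.** Fix $0<\rho<1$, $p>4$ and $M\ge E|\mathrm N(0,1)|^p$. The estimator will not depend on these numbers.

ASSUMPTION 1. The chain is Harris ergodic and reversible, and $P$ has norm at most $\rho$ on the mean-zero functions in $L^2(\pi)$.

ASSUMPTION 2. We have $0<\gamma(0)<\infty$ and $E_\pi|Y_1|^p\le M\gamma(0)^{p/2}$.

A reversible Harris ergodic chain satisfies Assumption 1 for some $\rho$ exactly when it is geometrically ergodic [13, 18]. The measure $\mu$ is then supported in $[-\rho,\rho]$. Let $\mathcal C$ be the class of pairs $(X,g)$ satisfying both assumptions. Throughout, $C$ denotes a positive constant depending only on $(\rho,p,M)$, whose value may change. "Large $n$" means that $n$ exceeds such a constant. The risk of an estimator $T$ is

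$$R_n(T):=E_\pi(T/\sigma_g^2-1)^2 .$$

For a block $I$ of consecutive indices, with mean $\bar Y_I$, let

$$\gamma_I(s):=\frac1{|I|}\sum_{t,\,t+s\in I}(Y_t-\bar Y_I)(Y_{t+s}-\bar Y_I),\qquad s\ge0.$$

This does not involve $E_\pi g$. A lag window $w$ on $\{0,1,\dots\}$ gives the SV estimator $\hat\sigma_I^2(w):=\sum_{s\in\mathbb Z}w(|s|)\gamma_I(|s|)$.

We learn the whole window from an initial segment of the run. Put $d=\lceil(\log n)^3\rceil$. For a real polynomial $q(z)=\sum_{k=0}^dq_kz^k$, write $\bar q_k=\sum_{j>k}q_j$. For $L=3,\dots,d$, let $\mathcal Q_L$ consist of those $q$ for which

$$q(1)=1,\qquad q\ge0\ \text{on }[-1,1],\qquad\sum_{k\ge0}\bar q_k^2\le2L,\qquad\sum_{k\ge0}\Big(1+\frac{k^2}{L^4}\Big)q_k^2\le3.\tag{2}$$

This set is compact and convex, and it contains $q\equiv1$. Write $n_L=\lfloor n/L\rfloor$ and $\tilde\gamma_L=\gamma_{\{1,\dots,n_L\}}$.

1. Let $q^L$ minimize $\sum_kq_k\tilde\gamma_L(k)$ over $\mathcal Q_L$, with ties broken by least Euclidean norm. Say that level $L$ *passes* if the minimum is at most $L^3n_L^{-1/2}\tilde\gamma_L(0)$.
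2. Let $\hat L$ be the least $L\in\{3,\dots,d\}$ such that all the levels $L,\dots,d-1$ pass.
3. With $J_L=\lceil\sqrt L\rceil$, set $w_L(s)=1$ for $s<J_L$ and $w_L(J_L+k)=\bar q^L_k$ for $k\ge0$. With $I_L=\{n_{L-1}+d+1,\dots,n\}$, define

$$\hat\sigma_n^2:=\max\{0,\hat\sigma^2_{I_{\hat L}}(w_{\hat L})\}.$$

For the finitely many $n$ where this is undefined, set $\hat\sigma_n^2=0$.

THEOREM 1. *Suppose Assumptions 1 and 2 hold. For every initial distribution, $\hat\sigma_n^2\to\sigma_g^2$ with probability 1.*

PROOF. See Appendix B.1. □

Our main upper bound is the following.

THEOREM 2. *For all large $n$ and every $(X,g)\in\mathcal C$,*

$$\sqrt{nR_n(\hat\sigma_n^2)}\le\sqrt{8D_n}+C.$$

PROOF. See Appendix B.2. □

REMARK 1. The assumptions imply a functional central limit theorem. Hence Theorem 1 and the result of Glynn and Whitt [10] show that fixed-width rules based on $\hat\sigma_n^2$ are asymptotically valid.

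REMARK 2. Step 1 is a convex program in $d+1$ variables. The constraint $q\ge0$ is where reversibility enters. It makes the observable quantity $\sum_k q_k\gamma(k)=\int q\,d\mu$ control the bias of the window; see (8). The fraction of the run spent on learning the window is about $1/(\hat L-1)$.

**3. Optimality.** We now compare $\hat\sigma_n^2$ with arbitrary, possibly randomized, functions $T$ of $g(X_1),\dots,g(X_n)$.

3.1. *The local bound.* Let $\mu$ be a probability measure on $[-\rho,\rho]$, with moments $\gamma_\mu(s)$, and let $D_n=D_\mu(n^{-1/2})$. Define $\mathcal N_n(\mu)$ to be the set of $(X,g)\in\mathcal C$ whose autocovariances satisfy

$$\sum_{s\ge0}\{\gamma(s)-\gamma_\mu(s)\}^2\le\frac{1+D_n}{n}.\tag{3}$$

Lemma 1 gives $D_n\le C\log n$, so these neighborhoods shrink at nearly the parametric rate.

THEOREM 3. *Let $\mu$ be a probability measure on $[a,b]$, where $-\rho\le a<b\le\rho$. For all large $n$ and every estimator $T$,*

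$$\sup_{\mathcal N_n(\mu)}nR_n(T)\ge\max\{8D_n-C,\ 1/C\}.$$

*The supremum may be restricted to linear functions of Gaussian chains whose spectral measures are supported in $[a,b]$.*

PROOF. See Appendix C.2. □

COROLLARY 1. *For all large $n$ and every probability measure $\mu$ on $[-\rho,\rho]$,*

$$\max\{8D_n-C,1/C\}\le\inf_T\sup_{\mathcal N_n(\mu)}nR_n(T)\le\sup_{\mathcal N_n(\mu)}nR_n(\hat\sigma_n^2)\le8D_n+C\sqrt{1+D_n}.$$

PROOF. See Appendix C.3. □

REMARK 3. Theorem 3 remains true if $T$ sees the entire state, provided the class includes all chains on $\mathbb R\times[0,1)$ with $g$ the first coordinate. Indeed, take a Gaussian chain from the proof, adding an independent coordinate if its dimension is one. Encode its state as $(g,V)\in\mathbb R\times[0,1)$ by a Borel bijection, so that $V_1,\dots,V_n$ are almost surely distinct. Cut $[0,1)$ into $N$ equal cells, permute them at random, and rotate each by an independent uniform amount. Every such relabeling gives a chain in the class. Averaged over relabelings, the $n$ labels converge in total variation, as $N\to\infty$, to uniform variables independent of each other and of the output. So the labels are no more useful than randomization.

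3.2. *Optimal rates.* Let $\mathbf K(k)=\int_0^1\{(1-x^2)(1-k^2x^2)\}^{-1/2}dx$.

THEOREM 4. *Let $\mu$ be a probability measure on $[-\rho,\rho]$.*

(a) *If $\mu$ has finite support, then $D_n$ is bounded. Otherwise $D_n\to\infty$.*

(b) *If the support of $\mu$ can accumulate only at $0$, then $D_n=o(\log n)$.*

(c) *Let $-\rho\le a<b\le\rho$ and $\Omega=\tau(b)/\mathbf K(\tau(a)/\tau(b))$. Uniformly over $\mu$ supported in $[a,b]$, we have $8D_n\le(\Omega+o(1))\log n$. Equality holds for each $\mu$ on $[a,b]$ with a density bounded away from zero.*

PROOF. See Appendix C.4. □

REMARK 4. By (a) and Corollary 1, the rate $n^{-1/2}$ is locally attainable if and only if $\mu$ has finite support. The estimator $\hat\sigma_n^2$ then attains it, in particular for every irreducible, aperiodic, reversible chain on a finite set. At every other $\mu$, it is locally asymptotically minimax with the exact constant. By (c), it is also asymptotically minimax over the chains with spectral measure in $[a,b]$, for all intervals simultaneously.

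3.3. *Reversible versus nonreversible chains.* Uncorrelated output corresponds to $\mu=\delta_0$, for which $D_n\le1$. So the risk near this point is $O(1/n)$ within $\mathcal C$. This fails when reversibility is dropped.

PROPOSITION 1. *Consider the pairs $(X,g)$ satisfying Assumptions 1 and 2, except for reversibility, with $\gamma(0)=1$ and $\sum_{s\ge1}\gamma(s)^2\le1/n$. For large $n$, every estimator has risk at least $(\log n)/(Cn)$ at one of them.*

PROOF. See Appendix C.5. □

**4. Examples.** Suppose $\mu$ is carried by $0$ and points $\lambda_1>\lambda_2>\dots>0$. Take $x_j=\lambda_j$ in (1). Since $0\le(x-\lambda)/(1-x\lambda)\le x$ for $0\le\lambda\le x$,

$$D_n\le\sum_{j\le m}\tau(\lambda_j)\qquad\text{whenever }(\lambda_1\cdots\lambda_m)^2\le n^{-1/2}.\tag{4}$$

4.1. *AR(1) model.* Consider the Gaussian AR(1) chain with coefficient $r\in(0,1)$. The measure $\mu$ has an atom at $r^j$ equal to the squared $j$th normalized Hermite coefficient of $g$. For polynomial $g$ the risk of $\hat\sigma_n^2$ is therefore $O(1/n)$. For any $g$ with $p>4$ moments, (4) gives

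$$R_n(\hat\sigma_n^2)\le\frac{8+o(1)}n\Big(\frac{\log n}{2\log(1/r)}\Big)^{1/2}.$$

This order is the local minimax one if $\mu\{r^j\}\ge e^{-c_0j^2}$ for some $c_0$ and all $j\geq 1$, as happens for $g(x)=e^x$. To see this, use Lemma 1(b) to meet the constraint in (1) with $m\le C(1+D_n)$ points. The intervals $|\lambda-r^j|<cr^j$, with $c=(1-r)/(1+r)$, are disjoint. One of the first $m+1$ contains none of the points, so the integral in (1) is at least $e^{-c_0(m+1)^2}(cr^{m+1}/2)^{2m}$. Hence $D_n$ is at least of order $\sqrt{\log n}$.

4.2. *Data augmentation.* Data augmentation algorithms are reversible with nonnegative spectrum. When the operator is trace class (see Khare and Hobert [12]), $S=\sum_j\lambda_j$ is finite and $\lambda_1\cdots\lambda_m\le(S/m)^m$. For such a Harris ergodic chain and any $g$ with $p>4$ moments, (4) gives

$$R_n(\hat\sigma_n^2)\le\frac{(2+o(1))\log n}{n\log\log n}.$$

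4.3. *Summary.* No choice of truncation point gives these rates with a classical window. Suppose $\mu$ is supported in $[0,\rho]$ and is not concentrated at $0$, and let $w\le1$. For a small $c>0$ and large $n$, we have $\gamma(s)\ge n^{-1/4}$ for all $s\le c\log n$. If $w(s)\le1/2$ for one such $s$, the truncation bias is at least $n^{-1/4}$. Otherwise the leading variance term $4\sigma_g^4\sum_{s\ge0}w(s)^2/n$ has order at least $(\log n)/n$. Optimal windows in these examples must therefore exceed one, as do the lugsail windows of Vats and Flegal [22].

Three limitations should be noted. The constants in the algorithm were chosen for the proofs, and we make no claim about performance at moderate $n$. The neighborhoods (3) are defined by autocovariances, so further knowledge of the law of the output may permit smaller risk. Methods that use the kernel itself, such as regeneration or coupling, are not subject to the lower bound.

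## APPENDIX A: PRELIMINARIES

The estimator is scale equivariant, so we take $\gamma(0)=1$. Chains are stationary unless stated otherwise. We write $\oint h$ for the average of a function $h(\omega)$ over one period.

Let $H^2$ be the space of power series with square-summable coefficients, with the $\ell^2$ norm $\|\cdot\|$. For $|x|<1$ put

$$\phi_x(z)=\frac{z-x}{1-xz}=\frac{\tau(z)-\tau(x)}{\tau(z)+\tau(x)}.$$

A *product* will mean a finite Blaschke product $B=\prod_j\phi_{x_j}$ with real zeros. Its *cost* is $\ell(B)=\sum_j\tau(x_j)$. We have $B(1)=1$ and $|B|=1$ on the unit circle.

LEMMA 1. *Let $\mu$ be supported in $[-\rho,\rho]$.*

(a) *$D_\mu(\rho^{2j}\epsilon)\le D_\mu(\epsilon)+j$ for integers $j\ge0$. In particular, $D_n\le C\log n$.*

(b) *For every product $B$ there is a product $B_1$ with zeros in $[-\rho,\rho]$ such that $|B_1|\le|B|$ on $[-\rho,\rho]$ and $\ell(B_1)\le\ell(B)+1$. It has at most $C\ell(B_1)$ zeros.*

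(c) *The function $k_B=(1-B)/(1-z)$ is orthogonal to $BH^2$, and $\|k_B\|^2=k_B(1)=\ell(B)$.*

PROOF. For (a), multiply by $\phi_0^j=z^j$, and note that $D_\mu(1)=0$.

For (b), moving a zero from above $\rho$ to $\rho$ decreases both the cost and the modulus on $[-\rho,\rho]$. Put $\alpha=\tau(-\rho)<1$. For $y>\alpha$, the function $t\mapsto\log\{(y+t)/(y-t)\}$ is convex on $[0,\alpha]$ and vanishes at $0$. So the zeros below $-\rho$, of total cost $S$ say, can be replaced by $\lceil S/\alpha\rceil$ zeros at $-\rho$ without increasing the modulus. Each zero now costs at least $\alpha$.

For (c), note that $k_{\phi_x}=(1+x)/(1-xz)$, which is $1+x$ times the reproducing kernel at $x$. This proves the claim for one factor. Induction applies because $k_{B_1B_2}=k_{B_1}+B_1k_{B_2}$ and multiplication by $B_1$ is an isometry. □

A measure on $[-\rho,\rho]$ with mass in $[1/2,2]$ has spectral density

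$$f(\omega)=\sum_s\gamma(s)e^{is\omega}=\int\frac{1-\lambda^2}{|1-\lambda e^{i\omega}|^2}\,\mu(d\lambda).$$

This function is even, $1/C\le f\le C$, and $|f''|\le C$. Consequently,

$$|f(\omega)^{\pm2}-f(0)^{\pm2}|\le C|1-e^{i\omega}|^2.\tag{5}$$

LEMMA 2. *Suppose Assumptions 1 and 2 hold.*

(a) *Let $U$ and $V$ be functions of the chain, one up to time $t$ and the other from time $t+k$ on. If $1<r\le2$ and $1/r+1/r'=1$, then $|\mathrm{Cov}(U,V)|\le2\rho^{2k/r'}\|U\|_{r'}\|V\|_r$.*

(b) *The fourth cumulants satisfy $\sum_{i,j,k}|\kappa(Y_0,Y_i,Y_j,Y_k)|\le C$.*

(c) *For all $m\ge1$ and $s\ge0$,*

$$E\Big(\sum_{t=1}^mY_t\Big)^4\le Cm^2,\qquad E\Big(\sum_{t=1}^m\{Y_tY_{t+s}-\gamma(s)\}\Big)^2\le Cm.$$

PROOF. The operator $P^k-\pi$ has norm at most $2$ on $L^1$ and $L^\infty$, and at most $\rho^k$ on $L^2$. The Riesz–Thorin theorem and the Markov property give (a).

For (b), order the four indices and let $G$ be the largest gap. Write the cumulant as the covariance across that gap, minus the products of autocovariances that cross it. Part (a), with $r=4/3$ or $r=2$, bounds the result by $C\rho^{G/2}$. At most $C(G+1)^2$ triples have largest gap $G$.

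Part (c) follows from (b), the cumulant expansion of the fourth moment, and

$$\mathrm{Cov}(Y_0Y_k,Y_tY_{t+l})=\gamma(t)\gamma(t+l-k)+\gamma(t+l)\gamma(t-k)+\kappa(Y_0,Y_k,Y_t,Y_{t+l}).\tag{6}$$

□

For a window $w$, put $\sigma^2(w)=\sum_{s\in\mathbb Z}w(|s|)\gamma(s)$ and $\|w\|^2=\sum_{s\ge0}w(s)^2$.

LEMMA 3. *Suppose Assumptions 1 and 2 hold, $n$ is large, and $m=|I|\ge n/(2d)$.*

(a) *For $s\le2d$, we have $E\{\gamma_I(s)-\gamma(s)\}^2\le C/m$.*

(b) *Let $w$ be nonrandom and vanish beyond $2d$, with $w(0)=1$ and $\sum_{s\ge1}\{w(s)-w(s-1)\}^2\le3$. Then*

$$\sqrt m\,\|\hat\sigma_I^2(w)-\sigma^2(w)\|_2\le2\sigma_g^2\|w\|+C.$$

PROOF. Let $\gamma_I^*(s)=m^{-1}\sum_{t\in I}Y_tY_{t+s}$. It differs from $\gamma_I(s)$ by $s$ end terms and by centering terms. The latter are $O(1/m)$ in $L^2$ by Lemma 2(c). Hence $\|\gamma_I(s)-\gamma_I^*(s)\|_2\le Cd/m$, and (a) follows from Lemma 2(c).

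For (b), the condition on the increments gives $\max|w|\le C\sqrt d$. Telescoping $w^2$ and using the Cauchy–Schwarz inequality also gives $\max w^2\le2\sqrt3\,\|w\|$. Replacing $\gamma_I$ by $\gamma^*_I$ changes the estimator by at most $Cd^{5/2}/m$ in $L^2$. It then becomes the average over $I$ of $W_t=\sum_sw(|s|)Y_tY_{t+|s|}$, whose mean is $\sigma^2(w)$.

Lemma 2(a) gives $|\mathrm{Cov}(W_0,W_t)|\le Cd^3\rho^{(|t|-2d)_+}$. So $m$ times the variance of this average is within $Cd^5/m$ of $\sum_t\mathrm{Cov}(W_0,W_t)$. Put $V(\omega)=\sum_sw(|s|)e^{is\omega}$. By (6) and Lemma 2(b),

$$\sum_t\mathrm{Cov}(W_0,W_t)=2\oint V^2f^2+O(\max w^2).$$

Now $\oint V^2=2\|w\|^2-1$ and $\oint V^2|1-e^{i\omega}|^2\le6$. By (5), the last display equals $4\sigma_g^4\|w\|^2+O(\|w\|)$. Take square roots. □

## APPENDIX B: CONSISTENCY AND MEAN-SQUARE ERROR PROOFS

The increments of $w_L$ are the numbers $-q^L_k$. By (2), every realization of $w_L$ satisfies the conditions of Lemma 3(b), and

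$$\|w_L\|^2\le2L+J_L.\tag{7}$$

Its generating function is $\{1-z^{J_L}q^L(z)\}/(1-z)$. Since $q^L\ge0$ on $[-1,1]$,

$$|\sigma^2(w_L)-\sigma_g^2|=2\Big|\int\frac{\lambda^{J_L}q^L(\lambda)}{1-\lambda}\,\mu(d\lambda)\Big|\le C\rho^{\sqrt L}\int q^L\,d\mu.\tag{8}$$

Define

$$Z_L^2=\sum_{k=0}^d\frac{\{\tilde\gamma_L(k)-\gamma(k)\}^2}{1+k^2/L^4}.$$

By the Cauchy–Schwarz inequality and Lemma 3(a),

$$\sup_{q\in\mathcal Q_L}\Big|\sum_kq_k\tilde\gamma_L(k)-\int q\,d\mu\Big|\le\sqrt3Z_L,\qquad EZ_L^2\le\frac{CL^2}{n_L}.\tag{9}$$

If $\hat L=L<d$, then level $L$ passes, and so

$$\int q^L\,d\mu\le L^3n_L^{-1/2}(1+Z_L)+\sqrt3Z_L.\tag{10}$$

If $\hat L=d$, we use instead $\int q^d\,d\mu=\sum_kq_k^d\gamma(k)\le C$. Since $\sqrt d\ge(\log n)^{3/2}$, the bias (8) is then at most $1/n$ for large $n$.

**B.1. Proof of Theorem 1.** Consider the event that, as $N\to\infty$, we have $\max_{t\le N}|Y_t|=O(N^{1/3})$ and

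$$\max_{m\le N}\Big|\sum_{t\le m}Y_t\Big|+\max_{s\le N^{1/4}}\max_{m\le N}\Big|\sum_{t\le m}\{Y_tY_{t+s}-\gamma(s)\}\Big|=O(N^{3/4}).$$

Under stationarity, the first requirement holds almost surely because $EY_1^4<\infty$. By Lemma 2(c) and the Rademacher–Menshov inequality [20], each maximum over $m$ has second moment at most $CN\log^2N$. Chebyshev's inequality, a union bound over $s$, and the Borel–Cantelli lemma along $N=2^j$ give the second requirement.

The event is shift invariant. By Harris recurrence it has probability 1 for every initial distribution [15, Section 17.1].

Every block used by the estimator has length at least $n/(2d)$. On the above event, therefore, $\gamma_I(s)-\gamma(s)=O(dn^{-1/4})$ uniformly over these blocks and over $s\le2d$. Hence $\hat\sigma^2_{I_L}(w_L)-\sigma^2(w_L)\to0$ and $Z_L\to0$, uniformly in $L$. By (8), (10) and the bound for $\hat L=d$, also $\sigma^2(w_{\hat L})\to\sigma_g^2$. □

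**B.2. Proof of Theorem 2.** We bound in turn the selected level, the bias and the stochastic error.

LEMMA 4. *For large $n$, we have $E\hat L\le D_n+C$.*

PROOF. By Lemma 1 there is a product $B$ with zeros in $[-\rho,\rho]$ such that $\ell(B)\le D_n+2$ and $\int B^2d\mu\le n^{-1/2}$. It has at most $C(1+D_n)\le C\log n$ zeros. Thus $|B'|\le C(1+D_n)$ on the closed unit disc, and $|B|\le n^C$ on the circle $|z|=\rho^{-1/2}$.

Let $\tilde B$ be its Taylor polynomial of degree $\lfloor d/2\rfloor$, and put $q^*=\tilde B^2/\tilde B(1)^2$. By Cauchy's estimates, $q^*-B^2$ and its derivative are at most $1/n$ in modulus on the closed unit disc, for large $n$. Together with Lemma 1(c), this yields

$$\sum_k(q_k^*)^2\le2,\qquad\sum_kk^2(q_k^*)^2\le C(1+D_n)^2,\qquad\sum_k(\bar q_k^*)^2\le2\ell(B)+1,\qquad\int q^*d\mu\le2n^{-1/2}.$$

Hence $q^*\in\mathcal Q_L$ for every $L\ge L^*:=\lceil D_n+C\rceil$, and $L^*<d$.

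Let $L\ge L^*$ and suppose $Z_L\le L^3n_L^{-1/2}/8$. Then $\tilde\gamma_L(0)\ge1/2$ for large $n$. By (9), the minimum in Step 1 is at most

$$2n^{-1/2}+\sqrt3Z_L\le L^3n_L^{-1/2}/2,$$

so level $L$ passes. By (9) again, level $L$ fails with probability at most $CL^{-4}$. If $\hat L>L$, then some level at least $L$ fails. Thus $\Pr(\hat L>L)\le CL^{-3}$ for $L\ge L^*$, and summing over $L$ proves the lemma. □

For the bias, (9) shows that the right side of (10) has second moment at most $CL^7/n$. By (8),

$$E\{\sigma^2(w_{\hat L})-\sigma_g^2\}^2\le\frac Cn\sum_L\rho^{2\sqrt L}L^7+\frac1{n^2}\le\frac Cn.\tag{11}$$

For the stochastic error, put $\zeta_L(s)=\gamma_{I_L}(|s|)-\gamma(s)$. Then

$$E\{\hat\sigma^2_{I_{\hat L}}(w_{\hat L})-\sigma^2(w_{\hat L})\}^2=\sum_L\sum_{|s|,|s'|\le2d}E\big[\mathbf 1\{\hat L=L\}w_L(|s|)w_L(|s'|)\cdot\zeta_L(s)\zeta_L(s')\big].$$

The factor before the dot is bounded by $Cd$. It depends only on $X_1,\dots,X_{n_{L-1}}$, because $\{\hat L=L\}$ involves only the levels from $L-1$ upward. The factor after the dot is bounded in $L^{p/4}$ and depends only on the chain after time $n_{L-1}+d$.

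Apply Lemma 2(a) with $r=\min(p/4,2)$. Replacing each expectation by the product of the two expectations changes the total by at most $Cd^4\rho^{2d/r'}\le1/n$. After this replacement, Lemma 3(b) applies to each realization of $w_L$. We have $n/|I_L|\le1+C/L$, and so (7) gives

$$\sqrt{n/|I_L|}\,(2\sigma_g^2\|w_L\|+C)\le\sigma_g^2\sqrt{8L}+C.$$

It follows that

$$nE\{\hat\sigma^2_{I_{\hat L}}(w_{\hat L})-\sigma^2(w_{\hat L})\}^2\le E\big(\sigma_g^2\sqrt{8\hat L}+C\big)^2+1.$$

Combine this with (11) and Lemma 4, using Minkowski's inequality and $\sigma_g^2\ge1/C$. Taking the positive part cannot increase the error. □

## APPENDIX C: OPTIMALITY PROOFS

**C.1. Preliminaries.** We use the van Trees inequality [9] with a squared-sine prior. Suppose a smooth family, indexed by $\theta$ in an interval of length $h$, has Fisher information at most $\mathcal I$. If $\psi$ is affine, then every estimator satisfies

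$$\sup_\theta E_\theta\{T-\psi(\theta)\}^2\ge\frac{(\psi')^2}{\mathcal I+40/h^2}.\tag{12}$$

LEMMA 5. *Let $f_\theta$ be spectral densities, affine in $\theta$, with $1/C\le f_\theta\le C$ and $|f_\theta''|\le C$. Write $\dot f=\partial f_\theta/\partial\theta$. The information in $n$ consecutive terms of the corresponding centered Gaussian process satisfies*

$$\mathcal I(\theta)\le\frac n2\Big(1+\frac{C\log n}n\Big)\oint(\dot f/f_\theta)^2.$$

PROOF. Write $f=f_\theta$, and let $\Sigma(f)$ be its $n\times n$ Toeplitz matrix. Then $2\mathcal I$ is the squared Hilbert–Schmidt norm of $\Sigma(f)^{-1/2}\Sigma(\dot f)\Sigma(f)^{-1/2}$. This matrix represents multiplication by $\dot f/f$ in $L^2(f)$, compressed to the polynomials in $e^{i\omega}$ of degree less than $n$. If $(\varphi_j)$ is an orthonormal basis of that subspace, Bessel's inequality gives

$$2\mathcal I\le\oint(\dot f/f)^2f\sum_j|\varphi_j|^2.$$

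Here $\sum_j|\varphi_j|^2=e^*\Sigma(f)^{-1}e$, with $e=(e^{ik\omega})_{0\le k<n}$. The block matrix with diagonal blocks $\Sigma(f)$ and $\Sigma(1/f)$, and identity off-diagonal blocks, is a Gram matrix. Hence $\Sigma(f)^{-1}\le\Sigma(1/f)$. Finally, $n^{-1}e^*\Sigma(1/f)e$ is the Fejér mean of the Lipschitz function $1/f$, and so is within $C(\log n)/n$ of $1/f$. □

The next lemma is the key to the lower bound. It produces a feasible perturbation of $\mu$ that has essentially the shape of an optimal lag window. For a measure $\nu$ put

$$\Phi_\nu(z)=\int\frac{\nu(dx)}{1-xz}.$$

The coefficients of $\Phi_\nu$ are the moments of $\nu$, and $\langle\Phi_\nu,h\rangle=\int h\,d\nu$ for $h\in H^2$ with real coefficients.

LEMMA 6. *Let $\mu$ be a probability measure on $[a,b]\subset[-\rho,\rho]$, with $a<b$, and let $\epsilon>0$. There are a nonnegative measure $\nu$ on $[a,b]$ and a product $A$ such that*

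$$F:=\frac{\Phi_\mu-\Phi_\nu}\epsilon=k_A+AH,\qquad\ell(A)\ge2D_\mu(\epsilon)-C,$$

*where $H$ is analytic and bounded by $C$ on the closed unit disc.*

PROOF. Let $\nu$ minimize

$$\frac12\|\Phi_\mu-\Phi_\nu\|^2+\epsilon\int\frac{\nu(dx)}{1-x}$$

over the nonnegative measures on $[a,b]$. The second term bounds the mass, so a minimizer exists by weak compactness. Put $G(z)=(1-z)^{-1}-F(z)$. Adding a small point mass to $\nu$ shows that $G\ge0$ on $[a,b]$. Rescaling $\nu$ shows that $\int G\,d\nu=0$.

The function $F$ is analytic beyond the closed unit disc, so $G$ is not identically zero. Hence $\nu$ has finite support, and each atom in $(a,b)$ is a zero of $G$ of order at least two. Let $A$ be the product with a double zero at each atom in $(a,b)$ and a simple zero at each atom in $\{a,b\}$.

Both $A$ and $G$ vanish at these points to at least the stated orders. So $F-k_A=A/(1-z)-G$ equals $AH$ for some $H$ analytic on the closed unit disc. For $y\in(-1,1)$, Lemma 1(c) and the fact that $A$ vanishes on the support of $\nu$ give

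$$H(y)=\Big\langle F,\frac{A}{1-yz}\Big\rangle=\frac1\epsilon\int\frac{A(x)}{1-xy}\,\mu(dx).\tag{13}$$

By analytic continuation, this formula holds on the closed unit disc. Moreover,

$$G=A\cdot\{(1-z)^{-1}-H\}.\tag{14}$$

Suppose $b$ were an atom of $\nu$. Then $A\le0$ on $[a,b]$, so $H\le0$ there by (13). By (14), $G$ would be negative at all but finitely many points of $[a,b]$, a contradiction.

Thus $A\ge0$ on $[a,b]$, and (14) implies $H(y)\le(1-y)^{-1}$ on $[a,b]$. Now (13) gives $\int A\,d\mu\le C\epsilon$, and then $|H|\le C$ on the closed unit disc.

Let $B$ have a simple zero at each atom of $\nu$. Then $B^2\le A$ on $[a,b]$, and $2\ell(B)\le\ell(A)+\tau(a)$. Hence $2D_\mu(C\epsilon)\le\ell(A)+C$. Lemma 1(a) completes the proof. □

**C.2. Proof of Theorem 3.** We first realize the alternatives as Markov chains. Let a measure on $[a,b]$ satisfy (3) with strict inequality. By Carathéodory's theorem, there is a measure $\sum_jc_j\delta_{x_j}$ on $[a,b]$, with finite support, having the same first $N$ moments and the same integral of $\tau$. If $N\ge n$ is large enough, it also satisfies (3).

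Take independent Gaussian AR(1) chains $X^{(j)}$ with unit variances and coefficients $x_j$. Let $g=\sum_j\sqrt{c_j}X^{(j)}$. The joint chain is reversible and Harris ergodic. Its eigenvalues on mean-zero functions are products of the $x_j$, so it belongs to $\mathcal N_n(\mu)$. Its first $n$ outputs have the centered Gaussian law determined by the original measure, and its asymptotic variance is the same. It therefore suffices to work with Gaussian processes whose spectral measures satisfy (3) strictly.

Put $\epsilon=n^{-1/2}$ and $\sigma^2=\int\tau\,d\mu$. The measures $(1+\theta)\mu$, for $0<\theta<\epsilon\sqrt{1-\rho^2}$, qualify and have information at most $n/2$. Thus (12) gives the bound $1/C$. For the other bound we may assume that $D:=D_n$ exceeds any fixed constant.

Take $\nu$, $A$ and $F$ from Lemma 6, and write $\ell=\ell(A)\ge2D-C$. By Lemma 1(c),

$$\|F\|^2=\ell+O(1),\qquad F(1)=\ell+O(1),\qquad F(0)=O(1),\qquad\max_{|z|=1}|(1-z)F(z)|\le C.$$

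In particular, $h:=\sqrt{1+D}\le\|F\|$. Hence

$$\mu_\theta=\mu+\frac\theta{\|F\|}(\nu-\mu),\qquad0<\theta<h,$$

are nonnegative measures on $[a,b]$. Their moment sequences are at distance $\theta\epsilon$ from that of $\mu$, so they satisfy (3) strictly.

The spectral densities satisfy $\dot f=-\epsilon U$, where

$$U(\omega)=\{2\,\mathrm{Re}\,F(e^{i\omega})-F(0)\}/\|F\|.$$

The preceding estimates give

$$U(0)^2\ge4\ell-C,\qquad\oint U^2\le2,\qquad|1-e^{i\omega}|^2U(\omega)^2\le C/\ell.\tag{15}$$

Put $\sigma_\theta^2=f_\theta(0)$. Bound the change in the first $C\log n$ autocovariances by (3) and the Cauchy–Schwarz inequality, and bound the rest by geometric decay. Since $D\le C\log n$, we obtain

$$|\sigma_\theta^2-\sigma^2|\le Cn^{-1/2}\log n\le C/D.$$

Lemma 5, (5) and (15) now give $\mathcal I(\theta)\le\sigma^{-4}+C/D$. The target $\sigma_\theta^2$ is affine in $\theta$, with slope $-\epsilon U(0)$. Therefore (12) yields

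$$n\sup_\theta E_\theta(T-\sigma_\theta^2)^2\ge\frac{4\ell-C}{\sigma^{-4}+C/D}\ge\sigma^4(8D-C).$$

Dividing by $\sigma_\theta^4\le\sigma^4(1+C/D)$ proves the theorem. □

**C.3. Proof of Corollary 1.** Only the last inequality needs proof. Let $\mu'$ be the spectral measure of a member of $\mathcal N_n(\mu)$. Its mass is at least $1/2$ for large $n$. Every product satisfies $\|B^2\|=1$, so (3) gives

$$\int B^2d\mu'\le\int B^2d\mu+\sqrt{(1+D_n)/n}.$$

By Lemma 1(a), it follows that $D_{\mu'}(n^{-1/2})\le D_n+C\log(2+D_n)$. Apply Theorem 2. □

**C.4. Proof of Theorem 4.** (a) If the support is finite, place a zero at each atom. Conversely, $D_n$ is nondecreasing in $n$. If it is bounded, Lemma 1(b) gives products $B_n$ with a bounded number of zeros, all in $[-\rho,\rho]$, such that $\int B_n^2d\mu\to0$. A subsequential limit vanishes on the support of $\mu$, which is therefore finite.

(b) Fix $\delta\in(0,1)$. Place a zero at each of the finitely many atoms outside $[-\delta,\delta]$, and $\lceil\log n/\{4\log(1/\delta)\}\rceil$ zeros at the origin. Then let $\delta\to0$.

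(c) This is a variant of Zolotarev's problem, and we use standard potential theory [19]. Work in the variable $z=\tau(\lambda)$, and put $\alpha=\tau(a)$ and $\beta=\tau(b)$. Products take the form $B(z)=\prod_j(z-t_j)/(z+t_j)$, with cost $\sum_jt_j$. On the right half-plane define

$$u(z)=\Omega\,\mathrm{Re}\int_z^\infty\frac{d\zeta}{\sqrt{(\zeta^2-\alpha^2)(\zeta^2-\beta^2)}},$$

where the root is asymptotic to $\zeta^2$. The function $u$ is continuous, and it is harmonic off $[\alpha,\beta]$. It equals $1$ on $[\alpha,\beta]$ and vanishes on the imaginary axis and at infinity. Also $xu(x)\to\Omega$ as $x\to+\infty$.

By the Riesz representation,

$$u(z)=\int\log\Big|\frac{z+t}{z-t}\Big|\,\eta(dt)$$

for a finite measure $\eta$ on $[\alpha,\beta]$. Letting $z\to+\infty$ gives $\int t\,\eta(dt)=\Omega/2$.

For the upper bound, choose points $t_j\in[\alpha,\beta]$, depending on $v$, such that $v^{-1}\sum_j\delta_{t_j}\to\eta$ weakly as $v\to\infty$. The cost is then $(\Omega/2+o(1))v$. If the logarithmic kernel is truncated at a fixed height, the potentials converge uniformly on $[\alpha,\beta]$. The truncated potentials of $\eta$ increase uniformly to $1$, by Dini's theorem. Hence $\max_{[\alpha,\beta]}|B|\le e^{-(1-o(1))v}$. Take $v=(1/4+o(1))\log n$.

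For the lower bound, let $B$ be any product, and define $v\ge0$ by $e^{-v}=\max_{[\alpha,\beta]}|B|$. The maximum principle gives $\log|B|\le-vu$ on the half-plane. Letting $z\to+\infty$ shows that $\sum_jt_j\ge\Omega v/2$.

Fix $\delta\in(0,1)$. We have $u\ge1-\delta$ on a complex neighborhood of $[\alpha,\beta]$. By Cauchy's estimate, $|B'|\le C_\delta e^{-(1-\delta)v}$ on $[\alpha,\beta]$. Thus $|B|\ge e^{-v}/2$ on a subinterval of length at least $c_\delta e^{-\delta v}$. If the density of $\mu$ is bounded away from zero, then

$$\int B^2d\mu\ge c\,e^{-(2+\delta)v},$$

with $c>0$ independent of $B$. The constraint $\int B^2d\mu\le n^{-1/2}$ therefore forces $v\ge\log n/(4+2\delta)-O(1)$. Let $\delta\to0$. □

**C.5. Proof of Proposition 1.** Let $m=\lfloor\log n/\{4\log(1/\rho)\}\rfloor$ and $0<\theta<(nm)^{-1/2}$. Put $\gamma_\theta(0)=1$ and $\gamma_\theta(s)=\theta$ for $1\le|s|\le m$, with zero elsewhere.

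For large $n$, the sequence $\rho^{-|s|}\gamma_\theta(s)$ is positive definite, since its terms at nonzero lags sum to less than $1/2$. By the Fejér–Riesz theorem it equals $\sum_jc_jc_{j+s}$ for some $c\in\mathbb R^{m+1}$.

Let $S$ be the shift matrix on $\mathbb R^{m+1}$. Consider the chain $X_{t+1}=\rho SX_t+\xi_{t+1}$, with independent $\mathrm N(0,\mathrm{Id}-\rho^2SS^T)$ innovations. It is Harris ergodic with standard normal invariant distribution. The maximal correlation of two jointly Gaussian vectors is their first canonical correlation [3], so $P$ has norm at most $\rho$ on mean-zero functions. The output $c^TX_t$ has autocovariance $\gamma_\theta$, and hence belongs to the stated class.

The covariance matrix of $n$ outputs is at least $\mathrm{Id}/2$, so the information is at most $4nm$. The asymptotic variance is $1+2m\theta\le2$. By (12), the largest MSE is at least $4m^2/(44nm)=m/(11n)$. □
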